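\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title[Subspaces of the Stopping Time space]{Subspaces of the Stopping Time space\\ and of the James function space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B03, Secondary 46B09, 46B25, 60G40}
\keywords{Stopping time space, James function space, types, spreading models}

\begin{abstract}
We prove that Aldous' theorem on subspaces of $L^1$ holds in Rosenthal's stopping time space $S^1$ and in the James function space $JF$: every infinite dimensional closed subspace contains almost isometric copies of $c_0$ or of some $\ell_p$. The same is true for all the spaces $S^q$, $1\le q<\infty$, and $V_q^0$, $1<q<\infty$. The proof attaches to a sequence of vectors a measure on the Cantor set, together with a random convex function which describes how the sequence acts on other measures.
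\end{abstract}

\maketitle

\section{Introduction.}

For $1\le q<\infty$, the stopping time space $S^q$ is obtained by completing the finitely supported real functions on the dyadic tree under the norm
\[
\|x\|=\sup\Big\{\Big(\sum_{t\in A}|x(t)|^q\Big)^{1/q}: A\text{ is an antichain}\Big\}.
\]
H. P. Rosenthal designed $S^1$ as a counterpart of $L^1$ with an unconditional basis. Replacing antichains by non-overlapping intervals leads to the space $V_q^0$, $1<q<\infty$. This is the closure of the continuous piecewise linear functions on $[0,1]$ vanishing at $0$, in the $q$-variation norm
\[
\|x\|=\sup\Big\{\Big(\sum_{i}|x(t_{i+1})-x(t_i)|^q\Big)^{1/q}: 0\le t_0<\dots<t_n\le 1\Big\}.
\]
Integration identifies the James function space $JF$ with $V_2^0$. J. Lindenstrauss and C. Stegall \cite{LS} showed that $JF$ has a non-separable dual and does not contain $\ell_1$.

These spaces have many different subspaces. By a result of G. Schechtman and its later extension, $S^q$ contains $\ell_p$ for all $q\le p<\infty$; see \cite[Section 1]{Ap} for an account. N. Dew \cite{D} identified the subspaces of $S^1$ generated by independent random variables as generalized Orlicz spaces. The subspaces of $JF$ were studied by S. Buechler \cite{Bu} and by S. A. Argyros, A. Manoussakis and M. Petrakis \cite{AMP}. D. Apatsidis, S. A. Argyros and V. Kanellopoulos \cite{AAK} attached a measure to each function of bounded quadratic variation, and used these measures to recognize the subspaces of $JF$ that contain $c_0$ or $S^2$. Apatsidis \cite{Ap} developed this idea for the Baire-1 elements of $(S^1)^{**}$, and characterized the operators that preserve a copy of $S^1$.

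D. J. Aldous \cite{Al} proved that every infinite dimensional closed subspace of $L^1$ contains some $\ell_p$. The results above leave the following two problems, which to our knowledge have remained open.

\medskip
\noindent\textit{Problem 1.} Does every infinite dimensional closed subspace of $S^1$ contain $c_0$ or some $\ell_p$?

\noindent\textit{Problem 2.} Does every infinite dimensional closed subspace of $JF$ contain $c_0$ or some $\ell_p$?
\medskip

J.-L. Krivine and B. Maurey \cite{KM} extended Aldous' theorem to stable spaces, and it was extended further to weakly stable spaces in \cite{ANZ}. However, $S^1$ is not even weakly stable. The sequences
\[
x_n=2^{-n}\sum_{|t|=n}e_t,\qquad y_n=2^{1-n}\sum_{|t|=n,\ t(n)=0}e_t
\]
are weakly null, while $\|x_m+y_n\|$ equals $1$ for $m<n$ and $3/2$ for $m>n$.

We answer both problems affirmatively. Throughout, scalars are real, $X$ is one of the spaces $S^q$ $(1\le q<\infty)$ or $V_q^0$ $(1<q<\infty)$, and \emph{$\ell_p$ is to be read as $c_0$ when $p=\infty$}. A space contains $\ell_p$ \emph{almost isometrically} if it contains a $(1+\ee)$-isomorphic copy of $\ell_p$ for every $\ee>0$.

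\begin{mainthm}\label{t1}
For every infinite dimensional closed subspace $Y$ of $X$ there is $p\in[q,\infty]$ such that $Y$ contains $\ell_p$ almost isometrically.
\end{mainthm}

Since $S^q$ contains all these spaces and $JF$ contains $S^2$ \cite{AAK}, no value of $p$ can be omitted for $S^q$ or for $JF$. We record two consequences.

\begin{maincor}\label{c1}
Every infinite dimensional closed subspace of $JF$ contains $c_0$ or some $\ell_p$, $2\le p<\infty$, almost isometrically.
\end{maincor}

\begin{maincor}\label{c2}
A subspace of $X$ isomorphic to $\ell_p$ contains $\ell_p$ almost isometrically.
\end{maincor}

The second theorem tells where suitable exponents are to be found. Call a bounded sequence in $X$ \emph{fine} if it tends to zero coordinatewise, for $X=S^q$, or uniformly, for $X=V_q^0$.

\begin{mainthm}\label{t2}
Let $(x_n)$ be a normalized fine sequence in $X$ which generates a spreading model $E$.
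\begin{itemize}
\item[(i)] There is $p\in[q,\infty]$ such that $E$ contains $\ell_p$ isomorphically.
\item[(ii)] Whenever $E$ contains $\ell_p$ isomorphically, the closed linear span of $(x_n)$ contains $\ell_p$ almost isometrically.
\end{itemize}
\end{mainthm}

\begin{maincor}\label{c3}
Let $Y$ be a closed subspace of $S^q$. If a spreading model of a normalized weakly null sequence in $Y$ contains $\ell_p$, then $Y$ contains $\ell_p$ almost isometrically.
\end{maincor}

Our starting point is the idea of \cite{Ap} and \cite{AAK}. The norm which survives at arbitrarily deep levels of the tree is a measure on the Cantor set, and mutually singular measures add their contributions to the norm. For non-singular measures the interaction has to be computed. We do this by treating a measure as the reward for not stopping, and by recording how a fine sequence increases that reward. The outcome is a random convex function, which we call a type, and adding sequences corresponds to composing their types. Composition is not commutative, as the example shows. The prophet inequality \cite{KS,SC} compares it, within a factor $2$, with the maximum of conditionally independent variables, and to the latter we can apply \cite{KM}. An averaging of dilations then removes the loss. The use of types and random distributions goes back to \cite{Al,KM}, and averaging dilations is the method of J. Lindenstrauss and L. Tzafriri for Orlicz spaces \cite[Section 4.a]{LT}. The link between independent variables in $S^1$ and Orlicz functions is in \cite{D}.

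Section 2 gives a common description of the spaces and lists the results we quote. Section 3 defines the measures and the types. The theorems and their corollaries are proved in Section 4.

\section{Preliminaries.}

\subsection{The dyadic tree.}
Let $\Delta=2^\nn$. For a node $t$ of the dyadic tree, $V_t$ is the set of elements of $\Delta$ extending $t$. We call $V_t$ a \emph{$k$-cylinder} if $t$ has length $k$, and a union of $k$-cylinders a \emph{$k$-set}. Measures are finite, positive and Borel. A non-negative finitely additive function on the clopen subsets of $\Delta$ extends uniquely to a measure, and inequalities between measures can be checked on clopen sets.

Cylinders correspond in the usual way to dyadic subintervals of $[0,1]$. For dyadic rationals $a<b$ in $[0,1]$, let $I_{a,b}$ be the clopen set formed by the cylinders whose intervals lie in $[a,b]$. Two such sets are disjoint exactly when the corresponding intervals do not overlap.

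\subsection{The spaces $S^q$ and $V_q^0$.}
If $X=S^q$, let $\JJ$ be the family of cylinders and put $x(V_t)=x(t)$. If $X=V_q^0$, let $\JJ$ be the family of all $I_{a,b}$ and put $x(I_{a,b})=x(b)-x(a)$. In both cases $x(\varnothing)=0$, where $\varnothing$ is the empty set. A \emph{packing} is a finite, possibly empty, family $\PP$ of pairwise disjoint members of $\JJ$. For both spaces,
\[
\|x\|^q=\sup_{\PP}\sum_{I\in\PP}|x(I)|^q .
\]
A set $I\in\JJ$ is \emph{$k$-small} if it lies in a $k$-cylinder, and \emph{$k$-large} otherwise. Put
\[
|x|_k=\sup\{|x(I)|: I\in\JJ\text{ is $k$-large}\}.
\]
These seminorms increase with $k$. A bounded sequence $(x_n)$ is fine if and only if $|x_n|_k\to0$ for every $k$.

\subsection{Known results.}
A Banach space is \emph{stable} if
\[
\lim_m\lim_n\|x_m+y_n\|=\lim_n\lim_m\|x_m+y_n\|
\]
for all bounded sequences for which both sides exist. We use the following facts.

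\begin{itemize}
\item[(F1)] $L^1$ is stable, and every infinite dimensional stable space contains $\ell_p$ for some $1\le p<\infty$ \cite{KM}.
\item[(F2)] A space with an unconditional basis which contains neither $c_0$ nor $\ell_1$ is reflexive. If a space with a basis contains $\ell_p$, $1\le p\le\infty$, then some normalized block sequence is equivalent to the basis of $\ell_p$ \cite[Chapter 1]{LT}.
\item[(F3)] Let $(H_n)$ be non-negative random variables whose convex hull is bounded in probability. Then there are $H_n'\in\operatorname{conv}(H_n,H_{n+1},\dots)$ converging almost everywhere to a finite limit \cite[Lemma A1.1]{DS}.
\item[(F4)] Every $k$-dimensional subspace of $\rr^n$ contains a vector $x$ with $\|x\|_\infty=1$ and $x_{m_i}=(-1)^i$ for some $m_1<\dots<m_k$ \cite{CFPTT}.
\end{itemize}

\begin{lem}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] A packing has at most $2^k$ members that are $k$-large.
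\item[(ii)] For $x\in X$ and $\ee>0$, if $k$ is large enough then $\sum_{I\in\PP}|x(I)|^q\le\ee^q$ for every packing $\PP$ of $k$-small sets.
\item[(iii)] For $x\in X$, $k\in\nn$ and $\ee>0$ there is $m\ge k$ such that every $k$-large $I$ contains an $m$-set $I'\in\JJ\cup\{\varnothing\}$ with $|x(I)-x(I')|\le\ee$.
\item[(iv)] Every infinite dimensional subspace of $X$ contains a normalized fine sequence.
\end{itemize}
\end{lem}

\begin{proof}
(i) The interval corresponding to a $k$-large set has a multiple of $2^{-k}$ in its interior.

(ii) If $x\in S^q$ is finitely supported, the sum vanishes for large $k$. If $x\in V_q^0$ is $L$-Lipschitz, the sum is at most $L^q2^{-k(q-1)}$. The general case follows by density.

(iii) For $S^q$ take $m=k$ and $I'=I$. For $V_q^0$ round the endpoints inwards to multiples of $2^{-m}$ and use the uniform continuity of $x$.

(iv) For $S^q$, choose unit vectors vanishing on more and more coordinates. For $V_q^0$, let $G$ be a $k$-dimensional subspace of the given space. Choose a finite set $F\subset[0,1]$ with $\|x\|_\infty\le2\max_F|x|$ for all $x\in G$. By (F4), some $x\in G$ satisfies $\|x\|_\infty\le2$ and $\|x\|\ge2(k-1)^{1/q}$. Normalize and let $k\to\infty$.
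\end{proof}

\begin{lem}\label{ui}
Let $(M_j)$ be an $L^1$-bounded sequence of non-negative random variables. If it is uniformly integrable, then $\EE\max_{j\le N}M_j=o(N)$. Otherwise there are $\delta>0$ and an infinite $L\subset\nn$ such that $\EE\max_{j\in F}M_j\ge\delta|F|$ for all finite $F\subset L$.
\end{lem}

\begin{proof}
For the first claim use $\max_jM_j\le v+\sum_j(M_j-v)^+$. For the second, recall that the failure of uniform integrability yields $\delta>0$, an infinite set $L$, and disjoint events $(A_j)_{j\in L}$ with $\EE(M_j1_{A_j})\ge\delta$ (see \cite{KP}).
\end{proof}

\section{Measures and types associated to fine sequences.}

For $x\in X$, a measure $\nu$ on $\Delta$ and a clopen set $W$, define
\begin{align*}
\Phi(x,\nu,W)&=\sup_\PP\Big\{\sum_{I\in\PP}|x(I)|^q+\nu\Big(W\setminus\bigcup\PP\Big)\Big\},\\
\Gamma(x,\nu,W)&=\Phi(x,\nu,W)-\nu(W)=\sup_\PP\sum_{I\in\PP}\big(|x(I)|^q-\nu(I)\big).
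\end{align*}
Here $\PP$ runs over the packings whose members lie in $W$. Thus $\Phi(x,0,\Delta)=\|x\|^q$.

The following properties are immediate. The function $\Phi$ is convex and non-decreasing in $\nu$, while $\Gamma$ is non-increasing in $\nu$ and non-decreasing in $W$. Moreover
\begin{gather}
0\le\Gamma(x,\nu,W)\le\Phi(x,0,W),\qquad \Phi(cx,|c|^q\nu,W)=|c|^q\Phi(x,\nu,W),\notag\\
|\Phi(x,\nu,W)-\Phi(x,\nu',W)|\le|\nu-\nu'|(W).\label{lip}
\end{gather}
If $W$ is a $k$-set, then
\begin{equation}\label{split}
0\le\Phi(x,\nu,W)-\sum_{|t|=k,\ V_t\subset W}\Phi(x,\nu,V_t)\le2^k|x|_k^q .
\end{equation}
The left inequality follows by uniting packings. The right one follows by deleting the $k$-large members of a packing and using Lemma \ref{basic}(i).

Let $(x_n)$ be fine and fix $\nu$. After passing to a subsequence, $\lim_n\Phi(x_n,\nu,W)$ exists for every clopen $W$. By \eqref{split} this limit is additive in $W$, so it defines a measure. For $\nu=0$ we call it the \emph{limit measure} of $(x_n)$.

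\begin{rem}
Let $x^{**}$ be a Baire-1 element of $(S^1)^{**}$. Let $x_n$ be its restriction to the levels in $[m_n,m_{n+1})$, where $(m_n)$ grows fast enough. Then the limit measure of $(x_n)$ is the measure $\mu_{x^{**}}$ of \cite{Ap}.
\end{rem}

\begin{defn}
Let $\lambda\neq0$ be a measure on $\Delta$. A \emph{$\lambda$-type} is a measurable function $f:\Delta\times[0,\infty)\to[0,\infty)$ with $f(\cdot,0)\in L^1(\lambda)$ such that, for almost every $\omega$, the function $f(\omega,\cdot)$ is convex and non-decreasing, and
\[
\bar f(\omega,v)=f(\omega,v)-v
\]
is non-negative and non-increasing in $v$. A fine sequence $(x_n)$ \emph{realizes} $f$ if
\[
\lim_n\Phi(x_n,v\lambda,W)=\int_Wf(\omega,v)\,d\lambda(\omega)
\]
for all $v\ge0$ and all clopen $W$. For a subspace $Y$ of $X$, we write $\TT_\lambda(Y)$ for the set of $\lambda$-types realized by fine sequences in $Y$.
\end{defn}

We suppress $\omega$ from now on. Thus $f(v)$ is a function on $\Delta$, and for a function $u\ge0$ on $\Delta$ the symbol $f(u)$ means $\omega\mapsto f(\omega,u(\omega))$. Both $f$ and $\bar f$ are $1$-Lipschitz in $v$. Together with \eqref{lip}, this shows that realization need only be checked for rational $v$. We put
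\[
\bar f(\infty)=\lim_{v\to\infty}\bar f(v),\qquad m(f)=\int f(0)\,d\lambda .
\]
If $(x_n)$ realizes $f$, then $m(f)=\lim_n\|x_n\|^q$.

\begin{lem}\label{exist}
If a fine sequence has a limit measure $\mu\ll\lambda$, then it has a subsequence which realizes a $\lambda$-type.
\end{lem}

\begin{proof}
Pass to a subsequence for which $\nu_v(W)=\lim_n\Phi(x_n,v\lambda,W)$ exists for all clopen $W$ and all rational $v\ge0$. Each $\nu_v$ is a measure with $v\lambda\le\nu_v\le v\lambda+\mu$. Let $f(v)$ be its density. The monotonicity and convexity properties of $\Phi$ and $\Gamma$ give countably many inequalities between these measures, hence between their densities almost everywhere. Extend $f$ to real $v$ by continuity.
\end{proof}

The next proposition shows that a fine sequence acts on a fixed vector only through its type.

\begin{prop}\label{key}
Let $(x_n)$ realize the $\lambda$-type $f$. For every $x\in X$, every non-negative $u\in L^1(\lambda)$ and every clopen $W$,
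\[
\lim_n\Phi(x+x_n,u\lambda,W)=\Phi(x,f(u)\lambda,W).
\]
\end{prop}

\begin{proof}
Put $\nu=u\lambda$ and $\nu'=f(u)\lambda$. For $x=0$ the claim reads
\begin{equation}\label{zero}
\Phi(x_n,\nu,W)\to\nu'(W)\qquad\text{for every clopen }W.
\end{equation}
If $u$ is constant on each $k$-cylinder for some $k$, this follows from \eqref{split}. Such functions are dense in the positive cone of $L^1(\lambda)$. Hence \eqref{lip} and the Lipschitz property of $f$ give \eqref{zero} in general.

Now let $x\in X$ and $\ee>0$. Choose $k$ as in Lemma \ref{basic}(ii), and so large that $W$ is a $k$-set. We use Minkowski's inequality in the following form: changing the numbers $y(I)$, $I\in\PP$, by a vector of $\ell_q$-norm $\eta$ changes $(\sum_\PP|y(I)|^q+c)^{1/q}$ by at most $\eta$, for any $c\ge0$.

For the lower estimate, fix a packing $\PP$ in $W$ and let $W'=W\setminus\bigcup\PP$. Choose $l\ge k$ so that $W'$ is an $l$-set and all members of $\PP$ are $l$-large. In each $l$-cylinder $V_t\subset W'$, add to $\PP$ an almost optimal packing for $\Phi(x_n,\nu,V_t)$. The added sets are $k$-small, so
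\[
\Phi(x+x_n,\nu,W)^{1/q}\ge\Big(\sum_{I\in\PP}|x(I)|^q+\sum_{|t|=l,\ V_t\subset W'}\Phi(x_n,\nu,V_t)\Big)^{1/q}-\ee-|\PP|\,|x_n|_l .
\]
Apply \eqref{zero} and take the supremum over $\PP$. This gives
\[
\liminf_n\Phi(x+x_n,\nu,W)^{1/q}\ge\Phi(x,\nu',W)^{1/q}-\ee .
\]

For the upper estimate, choose $m$ and the sets $I'$ by Lemma \ref{basic}(iii), with $2^{-k}\ee$ in place of $\ee$. Let $\PP$ be any packing in $W$. Split it into its $k$-large part $\mathcal L$ and its $k$-small part $\mathcal S$. The $m$-set $W'=W\setminus\bigcup_{I\in\mathcal L}I'$ contains the members of $\mathcal S$, and $W\setminus\bigcup\PP\subset W'\setminus\bigcup\mathcal S$. Replace $(x+x_n)(I)$ by $x(I')$ for $I\in\mathcal L$, and by $x_n(I)$ for $I\in\mathcal S$. We obtain
\begin{multline*}
\Big(\sum_{I\in\PP}|(x+x_n)(I)|^q+\nu\Big(W\setminus\bigcup\PP\Big)\Big)^{1/q}\\
\le\Big(\sum_{I\in\mathcal L}|x(I')|^q+\Phi(x_n,\nu,W')\Big)^{1/q}+2\ee+2^k|x_n|_k .
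\end{multline*}
There are only finitely many $m$-sets, so \eqref{zero} holds uniformly in $W'$. Also $\sum_{\mathcal L}|x(I')|^q+\nu'(W')\le\Phi(x,\nu',W)$. Therefore
\[
\limsup_n\Phi(x+x_n,\nu,W)^{1/q}\le\Phi(x,\nu',W)^{1/q}+2\ee .
\]
As $\ee$ was arbitrary, the proof is complete.
\end{proof}

For a type $f$ and $a>0$, put $f_a(v)=af(v/a)$, and let $f_0(v)=v$. For a finite sequence $a=(a_1,\dots,a_n)$ of non-negative numbers, put
\[
f_a=f_{a_1}\circ\dots\circ f_{a_n},\qquad h_{f,a}(v)=\sum_{a_i>0}a_i\bar f(v/a_i).
\]
The composition is taken in $v$, for each $\omega$ separately. Compositions of types are types, and we write $\bar f_a(v)=f_a(v)-v$. In computing $f_a(v)$, each factor is evaluated at a point between $v$ and $f_a(v)$. Since $\bar f$ is non-increasing, it follows that
\begin{equation}\label{sandwich}
h_{f,a}(f_a(v))\le\bar f_a(v)\le h_{f,a}(v).
\end{equation}

We say that types $f^j$ \emph{converge weakly} to $f$ if $f^j(v)\to f(v)$ weakly in $L^1(\lambda)$ for every $v\ge0$. The sequence $(f^j)$ is \emph{tight} if
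\[
\lim_{v\to\infty}\sup_j\int\bar f^j(v)\,d\lambda=0 .
\]

\begin{lem}\label{closed}
Let $Y$ be a subspace of $X$.
\begin{itemize}
\item[(i)] $\TT_\lambda(Y)$ is closed under $f\mapsto f_a$, under composition, and under weak limits of sequences.
\item[(ii)] Every tight sequence of $\lambda$-types has a subsequence converging weakly to a type $f$ with $\bar f(\infty)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $(x_n)$ realizes $f$, then $(cx_n)$ realizes $f_{|c|^q}$. Suppose also that $(y_n)$ realizes $f'$. By Proposition \ref{key},
\[
\lim_m\lim_n\Phi(x_m+y_n,v\lambda,W)=\lim_m\Phi(x_m,f'(v)\lambda,W)=\int_Wf(f'(v))\,d\lambda .
\]
There are countably many pairs $(W,v)$ with $v$ rational. Hence $(x_m+y_{n(m)})_m$ realizes $f\circ f'$ if $n(m)$ grows fast enough.

Finally let $f^j\in\TT_\lambda(Y)$ converge weakly to $f$. From a sequence realizing $f^j$, choose a term $z_j$ with $\|z_j\|^q\le m(f^j)+1$ and $|z_j|_j\le1/j$, and such that $\Phi(z_j,v\lambda,W)$ is within $1/j$ of $\int_Wf^j(v)\,d\lambda$ for the first $j$ pairs. Then $(z_j)$ realizes $f$.

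(ii) We have $(f^j(0)-v)^+\le\bar f^j(v)$ and $f^j(v)\le v+f^j(0)$. So $(f^j(v))_j$ is uniformly integrable for each $v$. By the Dunford--Pettis criterion, a subsequence converges weakly for all rational $v$, and then for all $v$. The inequalities defining a type are linear and pass to the limit. Tightness gives $\bar f(\infty)=0$.
\end{proof}

Below, $\|(s,t)\|_r$ denotes the $\ell_r$-norm of the pair $(s,t)$.

\begin{lem}\label{extract}
Let $1\le r\le\infty$ and let $c\in L^1(\lambda)$ be non-negative and non-zero. If the type $v\mapsto\|(c,v)\|_r$ belongs to $\TT_\lambda(Y)$, then the closure of $Y$ contains $\ell_{qr}$ almost isometrically.
\end{lem}

\begin{proof}
We may assume that $\int c\,d\lambda=1$. Let $(x_n)$ realize the type, and put $p=qr$. For $x\in X$ and $b\in\rr$, define
\[
[x,b]=\Phi(x,|b|^qc\lambda,\Delta)^{1/q}.
\]
This is a supremum of $\ell_q$-norms of vectors depending linearly on $(x,b)$. So it is a seminorm, with $[x,0]=\|x\|$ and $[0,b]=|b|$. Apply Proposition \ref{key} to $(ax_n)$ with $u=|b|^qc$. It gives
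\[
\lim_n\,[x+ax_n,b]=\big[x,\|(a,b)\|_p\big].
\]
The functions involved are equicontinuous, so the convergence is uniform for $(x,a,b)$ in a compact set. Given $\ee>0$, we can therefore choose a subsequence $(y_j)$ of $(x_n)$ inductively so that
\[
\Big|\Big[\sum_{i\le j}a_iy_i,\,b\Big]-\Big[\sum_{i<j}a_iy_i,\,\|(a_j,b)\|_p\Big]\Big|\le2^{-j}\ee
\]
whenever $|a_1|,\dots,|a_j|,|b|\le1$. Let $\|(a_1,\dots,a_N)\|_p=1$. Use this estimate with $b=\|(a_{j+1},\dots,a_N)\|_p$ for $j=N,\dots,1$, and add. The result is $\big|\,\|\sum_ia_iy_i\|-1\big|\le\ee$.
\end{proof}

\section{Subspaces containing $c_0$ or $\ell_p$.}

In this section $Y$ is a closed subspace of $X$. We first treat the case where the measures concentrate. It includes the case of mutually singular measures exploited in \cite{Ap,AAK}.

\begin{lem}\label{conc}
Suppose that $\TT_\lambda(Y)$ contains a sequence $(f^j)$ which is not tight and satisfies $\sup_jm(f^j)<\infty$. Then $Y$ contains $\ell_q$ almost isometrically.
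\end{lem}

\begin{proof}
After selecting terms, with repetitions allowed, we may assume that $\int\bar f^j(j)\,d\lambda\ge\delta>0$ for all $j$. We may also assume that the measures $f^j(0)\lambda$ converge on clopen sets to a measure $\mu$. Then $\mu(\Delta)\ge\delta$. Write $\mu=w\lambda+\tau$ with $\tau\perp\lambda$, and let $(x^j_n)_n$ be a sequence in $Y$ realizing $f^j$.

For $R>0$ and clopen $W$ we have
\[
\Gamma(x^j_n,R\mu,\Delta)\ge\Gamma(x^j_n,Rw\lambda,W)-R\tau(W).
\]
By Proposition \ref{key}, the first term on the right tends to $\int_W\bar f^j(Rw)\,d\lambda$. We can choose $W$ with both $\tau(W)$ and $\lambda(\Delta\setminus W)$ arbitrarily small. Hence
\[
\liminf_n\Gamma(x^j_n,R\mu,\Delta)\ge\int\bar f^j(Rw)\,d\lambda\ge\delta-\int(Rw-j)^+\,d\lambda .
\]
Choose $R_j\to\infty$ so slowly that $\int(R_jw-j)^+\,d\lambda\to0$. A diagonal choice $y_j=x^j_{n_j}$ then gives a fine sequence with limit measure $\mu$ such that $\Gamma(y_j,R_j\mu,\Delta)\ge\delta/2$ for all large $j$.

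By Lemma \ref{exist}, a subsequence of $(y_j)$ realizes a $\mu$-type $f$. Since $\Gamma$ is non-increasing in the measure, $\int\bar f(R)\,d\mu\ge\delta/2$ for every $R$. Thus $c=\bar f(\infty)$ is non-zero. If $a$ consists of $N$ terms equal to $1/N$, then \eqref{sandwich} gives
\[
v+c\le f_a(v)\le v+\bar f(Nv).
\]
As $N\to\infty$, it follows that $f_a(v)\to v+c$ in $L^1(\mu)$ for $v>0$. The same holds for $v=0$ by the Lipschitz property. By Lemma \ref{closed}, the type $v\mapsto v+c$ belongs to $\TT_\mu(Y)$. Apply Lemma \ref{extract} with $r=1$.
\end{proof}

From now on $\lambda$ is a probability measure and $\TT=\TT_\lambda(Y)$. We call a $\lambda$-type $f$ \emph{regular} if $m(f)>0$ and $\bar f(\infty)=0$.

Let $f$ be regular. The right derivative $F(\omega,\cdot)$ of $f(\omega,\cdot)$ is a distribution function on $[0,\infty)$, and $\bar f(v)=\int_v^\infty(1-F(s))\,ds$. On $\Delta\times(0,1)^\nn$, with the product of $\lambda$ and Lebesgue measure, define
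\[
\xi_n(\omega,u)=\inf\{s\ge0:F(\omega,s)\ge u_n\}.
\]
Write $\EE_\omega$ for the expectation with $\omega$ fixed, and $\EE$ for the total expectation. Given $\omega$, the variables $\xi_n$ are independent and $f(v)=\EE_\omega\max(\xi_n,v)$. For a finitely supported sequence $a$, put
\[
M_a=\max_n|a_n|\xi_n,\qquad\|a\|_f=\EE M_a .
\]
Let $Z_f$ be the completion under $\|\cdot\|_f$. Its unit vectors form a $1$-symmetric basis.

The next lemma is the prophet inequality of \cite{KS}, with a threshold proof as in \cite{SC}.

\begin{lem}\label{prophet}
Let $f$ be regular and let $a\ge0$ be finitely supported. Then
\[
\bar f_a(v)\le\EE_\omega(M_a-v)^+\le2\bar f_a(v)\qquad(v\ge0).
\]
In particular $m(f_a)\le\|a\|_f\le2m(f_a)$. Moreover, a sequence $(f_{a^j})$ is tight if and only if $(M_{a^j})$ is uniformly integrable.
\end{lem}

\begin{proof}
We have $f_{a_i}(v)=\EE_\omega\max(a_i\xi_i,v)$. Independence, Jensen's inequality and induction give $f_a(v)\le\EE_\omega\max(M_a,v)$, which is the first inequality. For $t\ge v$ we have
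\[
(M_a-v)^+\le t-v+\sum_i(a_i\xi_i-t)^+ .
\]
Take $t=f_a(v)$ and apply $\EE_\omega$. By \eqref{sandwich},
\[
\EE_\omega(M_a-v)^+\le\bar f_a(v)+h_{f,a}(f_a(v))\le2\bar f_a(v).
\]
The remaining assertions follow by integrating over $\omega$.
\end{proof}

\begin{lem}\label{stable}
If $f$ is regular, then $Z_f$ contains $\ell_r$ for some $1\le r\le\infty$.
\end{lem}

\begin{proof}
By (F2) we may assume that $Z_f$ is reflexive. By (F1) it is then enough to prove that it is stable. Let $(x_m)$ and $(y_n)$ be bounded sequences for which both iterated limits of $\|x_m+y_n\|_f$ exist. After passing to subsequences and making perturbations that tend to zero, we have $x_m=x+u_m$ and $y_n=y+w_n$. Here each of $(u_m)$ and $(w_n)$ consists of finitely supported vectors whose supports move to infinity.

Let $z$ be finitely supported, and put $A_m=M_{z+u_m}$ and $B_n=M_{w_n}$. When $z$, $u_m$ and $w_n$ have disjoint supports,
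\[
\|z+u_m+w_n\|_f=\EE\max(A_m,B_n)=\tfrac12\big(\EE A_m+\EE B_n+\EE|A_m-B_n|\big).
\]
The supports are eventually disjoint in either order of taking limits. Since $L^1$ is stable, the two iterated limits of the right-hand side agree, along subsequences for which all the limits exist. So the two original limits differ by at most $2\|x+y-z\|_f$, which can be made arbitrarily small.
\end{proof}

\begin{lem}\label{iso}
Let $f\in\TT$ be regular, and suppose that $Z_f$ contains $\ell_r$, where $1<r\le\infty$. Then there is a regular $\varphi\in\TT$ such that the basis of $Z_\varphi$ is equivalent to the basis of $\ell_r$.
\end{lem}

\begin{proof}
Let $(b^j)$ be a normalized block sequence in $Z_f$, with non-negative coordinates, equivalent to the basis of $\ell_r$. Put $M_j=M_{b^j}$. Since $r>1$, Lemma \ref{ui} shows that $(M_j)$ is uniformly integrable. Hence the types $f_{b^j}\in\TT$ and the types $\psi^j(v)=\EE_\omega\max(M_j,v)$ form tight sequences. By Lemmas \ref{closed} and \ref{prophet}, we may assume that they converge weakly to $\varphi\in\TT$ and to a type $\psi$, respectively. These limits satisfy
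\begin{equation}\label{comp}
\bar\varphi\le\bar\psi\le2\bar\varphi,\qquad m(\psi)=1,
\end{equation}
and both are regular.

Let $F_j$ and $F$ be the right derivatives of $\psi^j$ and $\psi$ in the second variable. They take values in $[0,1]$, and the integrals of $F_j$ over the sets $A\times(s,t)$ converge to those of $F$. Thus $F_j\to F$ weak$^*$ in $L^\infty(\Delta\times(0,\infty))$. Given $\omega$, the variables $M_j$ are independent, with distribution functions $F_j$. So for $a_1,\dots,a_k>0$ and $j_1<\dots<j_k$,
\[
\Big\|\sum_{i}a_ib^{j_i}\Big\|_f=\int_\Delta\int_0^\infty\Big(1-\prod_{i}F_{j_i}(\omega,s/a_i)\Big)\,ds\,d\lambda(\omega).
\]
The contribution of $s>R$ is at most $\sum_i\EE(a_iM_{j_i}-R)^+$. This tends to zero as $R\to\infty$, uniformly in the indices. On $\Delta\times(0,R)$ we can pass to the weak$^*$ limit in one factor at a time. Therefore
\[
\lim_{j_1}\dots\lim_{j_k}\Big\|\sum_ia_ib^{j_i}\Big\|_f=\|a\|_\psi ,
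\]
and the basis of $Z_\psi$ is equivalent to that of $\ell_r$.

It remains to compare $\varphi$ with $\psi$. Put $t=\varphi_a(0)$. By \eqref{comp} and \eqref{sandwich},
\[
t\le\psi_a(0)\le\psi_a(t)\le t+h_{\psi,a}(t)\le t+2h_{\varphi,a}(t)\le3t .
\]
Integrate and use Lemma \ref{prophet}. The norms $\|\cdot\|_\varphi$ and $\|\cdot\|_\psi$ are equivalent.
\end{proof}

We now turn an isomorphic estimate into an exact identity.

\begin{prop}\label{exact}
Let $f\in\TT$ be regular, and suppose that the basis of $Z_f$ is equivalent to the basis of $\ell_r$, where $1<r\le\infty$. Then $\TT$ contains the type $v\mapsto\|(c,v)\|_r$ for some non-negative non-zero $c\in L^1(\lambda)$.
\end{prop}

\begin{proof}
By Lemma \ref{prophet} there is a constant $A$ with
\[
A^{-1}\|a\|_r\le m(f_a)\le A\|a\|_r\qquad(a\ge0).
\]
We write $h_a$ for $h_{f,a}$, and $f^{\circ N}$ for the $N$-th iterate of $f$.

Suppose first that $r=\infty$. Then $f^{\circ N}(0)$ increases to a non-zero integrable function $c$, and $f(c)=c$. Hence $f(v)=v$ for $v\ge c$, while $f^{\circ N}(0)\le f^{\circ N}(v)\le c$ for $v\le c$. Thus $f^{\circ N}(v)\to\max(c,v)$ in $L^1(\lambda)$, and Lemma \ref{closed} applies.

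Now let $1<r<\infty$. Let $\Theta$ be the set of atomless measures on $(0,\infty)$ with compact support and total mass at most $1$. For $\theta\in\Theta$ and $v>0$, let $\theta^v$ be the image of $\theta$ under $s\mapsto vs$. Define a function on $\Delta$ by
\[
H_\theta=\int s^{r-1}\bar f(s)\,d\theta(s).
\]

\smallskip
\noindent\textit{Step 1. If $\theta\in\Theta$ is supported in $[T,\infty)$, there is a finite sequence $a\ge0$ such that, for all $v>0$,}
\begin{equation}\label{disc}
0\le\|\theta\|-\|a\|_r^r\le T^{-r},\qquad 0\le v^{1-r}H_{\theta^v}-h_a(v)\le f(0)/T .
\end{equation}
Put $d\sigma=s^r\,d\theta$ and $N=\lfloor\|\sigma\|\rfloor$. Choose $T=s_0\le s_1\le\dots\le s_N$ with $\sigma([T,s_i])=i$. For every non-increasing function $\rho\ge0$,
\[
\sum_{i=1}^N\rho(s_i)\le\int\rho\,d\sigma\le\sum_{i=0}^N\rho(s_i).
\]
Let $a_i=1/s_i$ for $1\le i\le N$. Then \eqref{disc} follows by taking $\rho(s)=s^{-r}$ and $\rho(s)=\bar f(vs)/s$.

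\smallskip
\noindent\textit{Step 2. The convex set $\{H_\theta:\theta\in\Theta\}$ is bounded in probability.}
Fix $\theta\in\Theta$ and $v\ge1$. The part of $\theta$ on $(0,v)$ contributes at most $v^{r-1}f(0)$ to $H_\theta$. The remaining part has the form $\kappa^v$, with $\kappa\in\Theta$ supported in $[1,\infty)$. Let $a$ be given by Step 1 for $\kappa$ and $T=1$. Since $m(f_a)\le A$, we have $f_a(0)\le v$ outside a set of measure at most $A/v$. Wherever $f_a(0)\le v$, \eqref{sandwich} gives
\[
h_a(v)\le h_a(f_a(0))\le f_a(0)\le v,
\]
and so $H_{\kappa^v}\le v^r+v^{r-1}f(0)$ by \eqref{disc}. Consequently
\[
\lambda\{H_\theta>v^r+2v^{r-1}f(0)\}\le A/v ,
\]
uniformly in $\theta$.

\smallskip
\noindent\textit{Step 3. There are finite sequences $a^n\ge0$ with $\|a^n\|_r\to1$, and a finite measurable function $C\ge0$, such that almost everywhere}
\begin{equation}\label{power}
h_{a^n}(v)\to Cv^{1-r}\quad\text{locally uniformly in }v>0 .
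\end{equation}
Let $\kappa_n$ be the probability measure $ds/(ns)$ on $[e^n,e^{2n}]$. By Step 2 and (F3), there are $\theta_n\in\operatorname{conv}(\kappa_n,\kappa_{n+1},\dots)$ such that $H_{\theta_n}$ converges almost everywhere to a finite function $C$.

Fix $v>0$. The positive and negative parts of $\kappa_l^v-\kappa_l$ have mass at most $|\log v|/l$. Hence
\[
\theta_n^v-\theta_n=\frac{|\log v|}{n}(\alpha_n-\beta_n)\qquad\text{with }\alpha_n,\beta_n\in\Theta .
\]
By Step 2, $H_{\theta_n^v}\to C$ in probability. Along a subsequence, this convergence holds almost everywhere for all rational $v>0$. Let $a^n$ be given by Step 1 for $\theta_n$ and $T=e^n$. Then \eqref{disc} yields $\|a^n\|_r\to1$, and the convergence in \eqref{power} for rational $v$. The functions $h_{a^n}$ are monotone and the limit is continuous, so the convergence is locally uniform.

\smallskip
\noindent\textit{Step 4. The function $C^{1/r}$ is integrable and non-zero, and some $\psi\in\TT$ satisfies, almost everywhere,}
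\begin{equation}\label{tail}
C\,(v+Cv^{1-r})^{1-r}\le\bar\psi(v)\le Cv^{1-r}\qquad(v>0).
\end{equation}
Translate the sequences $a^n$ so that their supports are successive. This does not change the types $f_{a^n}$. For finite $F\subset\nn$,
\[
\EE\max_{n\in F}M_{a^n}=\Big\|\sum_{n\in F}a^n\Big\|_f\le2A|F|^{1/r}.
\]
By Lemmas \ref{ui} and \ref{prophet}, the sequence $(f_{a^n})$ is tight. So a subsequence converges weakly to some $\psi\in\TT$, and $m(\psi)\ge1/A$. By \eqref{sandwich},
\[
h_{a^n}\big(v+h_{a^n}(v)\big)\le\bar f_{a^n}(v)\le h_{a^n}(v).
\]
By \eqref{power}, the outer terms converge almost everywhere to the outer terms of \eqref{tail}. By Mazur's theorem, suitable convex combinations of tails of the middle term converge almost everywhere to $\bar\psi(v)$. This proves \eqref{tail} for rational $v$, and hence for all $v>0$.

Since $m(\psi)>0$, the upper bound in \eqref{tail} shows that $C$ is non-zero. Where $C>0$, the lower bound at $v=C^{1/r}$ gives $C^{1/r}\le2^{r-1}\psi(0)$. So $C^{1/r}$ is integrable.

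\smallskip
\noindent\textit{Step 5. The type $v\mapsto(rC+v^r)^{1/r}$ belongs to $\TT$.}
By \eqref{tail}, $w^{r-1}\bar\psi(w)\to C$ as $w\to\infty$. Therefore $\psi(w)^r-w^r\to rC$. Let $b$ consist of $N$ terms equal to $N^{-1/r}$. Then
\[
\psi_b(v)=N^{-1/r}\,\psi^{\circ N}(N^{1/r}v).
\]
For $v>0$, all the iterates on the right are at least $N^{1/r}v$. Summing the $N$ increments of their $r$-th powers, we get $\psi_b(v)^r\to v^r+rC$ almost everywhere as $N\to\infty$.

By \eqref{tail} we also have $h_{\psi,b}(t)\le Ct^{1-r}$. With $t=v+C^{1/r}$, this and \eqref{sandwich} give
\[
\psi_b(v)\le\psi_b(t)\le t+Ct^{1-r}\le v+2C^{1/r}.
\]
So the convergence holds in $L^1(\lambda)$ for $v>0$, and for $v=0$ by the Lipschitz property. Lemma \ref{closed} finishes the proof, with $c=(rC)^{1/r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $Y$ be the closed linear span of $(x_n)$. Passing to a subsequence does not change $E$. So we may assume that $(x_n)$ has a limit measure $\lambda$, necessarily a probability, and that it realizes a $\lambda$-type $f$ with $m(f)=1$. Applying Proposition \ref{key} repeatedly, starting from the last index, we obtain
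\begin{equation}\label{spread}
\|a\|_E^q=\lim_{n_1}\dots\lim_{n_k}\Big\|\sum_{i\le k}a_ix_{n_i}\Big\|^q=m(f_{|a|^q}),
\end{equation}
where $|a|^q=(|a_1|^q,\dots,|a_k|^q)$.

Suppose that $\bar f(\infty)$ is non-zero. By \eqref{sandwich} and \eqref{spread},
\[
\|a\|_q^q\int\bar f(\infty)\,d\lambda\le\|a\|_E^q\le\|a\|_q^q .
\]
Thus $E$ is isomorphic to $\ell_q$, and $p=q$ is the only exponent to consider. The constant sequence $(f,f,\dots)$ is not tight, so Lemma \ref{conc} gives (ii).

Suppose now that $f$ is regular. By \eqref{spread} and Lemma \ref{prophet},
\[
\|a\|_E^q\le\big\||a|^q\big\|_f\le2\|a\|_E^q .
\]
Hence a block sequence $(d^j)$ in $E$ is equivalent to the basis of $\ell_p$ if and only if $(|d^j|^q)$ is equivalent in $Z_f$ to the basis of $\ell_{p/q}$. The triangle inequality in $Z_f$ forces $p\ge q$. By (F2), $E$ contains $\ell_p$ exactly when $p=qr$ and $Z_f$ contains $\ell_r$. Assertion (i) now follows from Lemma \ref{stable}.

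For (ii), let $Z_f$ contain $\ell_r$. If $r>1$, then Lemma \ref{iso}, Proposition \ref{exact} and Lemma \ref{extract} show that $Y$ contains $\ell_{qr}$ almost isometrically. If $r=1$, take a normalized non-negative block sequence $(b^j)$ in $Z_f$ equivalent to the basis of $\ell_1$. By Lemma \ref{ui}, $(M_{b^j})$ is not uniformly integrable. By Lemma \ref{prophet}, the sequence $(f_{b^j})$ in $\TT_\lambda(Y)$ is not tight, and $m(f_{b^j})\le1$. So Lemma \ref{conc} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{basic}(iv), $Y$ contains a normalized fine sequence. Some subsequence of it generates a spreading model, and Theorem \ref{t2} applies.
\end{proof}

\begin{proof}[Proof of the corollaries]
Corollary \ref{c1} is the case $X=V_2^0$ of Theorem \ref{t1}. For Corollary \ref{c2}, the exponent given by Theorem \ref{t1} must be $p$, since $\ell_{p'}$ does not embed in $\ell_p$ when $p'\ne p$. Corollary \ref{c3} follows from Theorem \ref{t2}(ii), because weakly null sequences in $S^q$ are fine.
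\end{proof}

\begin{rem}
The geometry of the family $\JJ$ entered the proof only through Lemma \ref{basic}. For the James function spaces of several variables introduced in \cite{AMP}, intervals are replaced by boxes. Part (i) of that lemma then fails, since a packing can contain arbitrarily many long thin boxes. We do not know whether Theorem \ref{t1} extends to those spaces.
\end{rem}

\end{document}
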